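\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}

\begin{document}

\title{Isospin Symmetry at the $X(3872)$:\\
New Relations Between Charged and Neutral Final States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data on the $X(3872)$ now show isospin violation in its decay and indicate it
in its production, while no charged partner has been seen. The linear isospin
relation among $B\to KJ/\psi\rho$ amplitudes proposed by Karliner and Lipkin
cannot hold at the $X$, and current treatments connect charged and neutral
final states through a fitted interaction. A quadratic relation is derived
which has no free parameter and remains valid through the $X$ pole and both
neutral $D\bar D^*$ thresholds. It contains the charged amplitude at two
energies displaced by $\pm\Delta/2$, where $\Delta=8.23$ MeV is the threshold
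splitting. It holds to all orders in $\Delta$ for arbitrary isovector dynamics,
molecular or compact, provided that light flavor enters only as an energy
shift, the decay vertex obeys the OZI rule, and $q\bar q$ annihilation goes
through a single doorway. It is the only polynomial relation of this
generality. Without a single doorway the remainder is given exactly, and in two
cases it is bounded by the range of annihilation. With $B_s$ decays as further
input, the charged amplitude follows explicitly from neutral amplitudes in two
independent ways.
\end{abstract}

\section{The Puzzle - What is left of isospin symmetry at the $X(3872)$?}

\subsection{Can charged and neutral final states be related at the $X$ mass?}

The $X(3872)$ \cite{Belle03} is produced in $B$ decays by the transition
$b\to c\bar cs$, which conserves isospin. Karliner and Lipkin \cite{KL}
suggested that it is an isoscalar tetraquark, that its isovector partner is too
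broad to be seen, and that isospin is broken only by an electromagnetic decay
to $J/\psi\rho^0$. They proposed to test isospin invariance by comparing
charged and neutral $J/\psi\rho$ final states.

Let $E$ be the invariant mass of the hidden-charm system, measured from the
midpoint, $3875.8$ MeV, of the $D^0\bar D^{*0}$ and $D^+D^{*-}$ thresholds.
These thresholds lie at $E=\mp\Delta/2$, with $\Delta=8.23$ MeV. We label the
neutral amplitudes by the flavor of the spectator quark,
\begin{equation}
\begin{aligned}
\rho_u&=A[B^+\to K^+J/\psi\rho^0], &\qquad \omega_u&=A[B^+\to K^+J/\psi\omega],\\
\rho_d&=A[B^0\to K^0J/\psi\rho^0], & \omega_d&=A[B^0\to K^0J/\psi\omega],\\
\rho_s&=A[B_s\to \phi J/\psi\rho^0], & \omega_s&=A[B_s\to \phi J/\psi\omega],
\end{aligned}
\end{equation}
and denote the charged amplitude by
\begin{equation}
C(E)=A[B^+\to K^0J/\psi\rho^+].
\end{equation}
All amplitudes refer to the same $J^P=1^+$ partial wave and the same vector
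meson mass. The vector meson propagators are removed, so that the difference
between $\rho$ and $\omega$ phase space plays no role. With the phases
$\rho^0,\omega=(u\bar u\mp d\bar d)/\sqrt2$ and $\rho^+=u\bar d$, the relation
of Ref.~\cite{KL} reads
\begin{equation}\label{KL}
C(E)=\sqrt2\,\rho_u(E)=-\sqrt2\,\rho_d(E).
\end{equation}

Three observations bear on this relation.
\begin{itemize}
\item[1.] The ratio of the couplings of the $X$ to $J/\psi\rho^0$ and
$J/\psi\omega$ is $R_X=0.29\pm0.04$ \cite{LHCb}. Dispersive analyses give
$0.26\pm0.03$ \cite{Dias} and $0.26\pm0.02$ \cite{Ji}.
\item[2.] Searches in $J/\psi\pi^\pm\pi^0$ find no peak \cite{BaBar,Belle11}.
\item[3.] The ratio of the branching fractions for $B^0\to K^0X$ and
$B^+\to K^+X$ is $0.50\pm0.14\pm0.04$ \cite{Belle11}.
\end{itemize}
By the first two, $\rho_u$ and $\rho_d$ have a pole which is absent from $C$.
One might try the average $C=(\rho_u-\rho_d)/\sqrt2$, from which an equal
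production of the $X$ would cancel. By the third observation the pole does not
cancel there either. The puzzle is thus:
{\em is there any isospin relation between charged and neutral final states
which survives in the region where the partner of the $X$ is being sought?}

\subsection{Nonet dynamics, annihilation and the mass shift}\label{setup}

We start from the nonet picture of Ref.~\cite{KL}, and keep both annihilation
and the $ud$ mass difference to all orders.

Let $H$ be the Hamiltonian of the isovector $c\bar cq\bar q$ system in the
isospin limit. It may contain meson pairs with forces of any range and any
number of compact tetraquark levels, and it need not be Hermitian. Write the
isoscalar Hamiltonian as $H+2U$. This defines the annihilation operator $U$,
which depends on $E$ if $c\bar c$ levels have been eliminated. We make three
assumptions.
\begin{itemize}
\item[(a)] The weak vertex and $U$ conserve isospin.
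\item[(b)] The light flavor enters otherwise only as an energy shift:
$-\Delta/2$ for $u\bar u$, zero for $u\bar d$, and $+\Delta/2$ for $d\bar d$.
\item[(c)] The transition to $J/\psi V$ obeys the OZI rule. A $q\bar q$
component gives the vector meson $V_q$ with the same quarks, through a vertex
independent of flavor.
\end{itemize}
Assumption (b) reflects the additivity of meson masses. The mean of the
$D^+\bar D^{*0}$ and $D^{*+}\bar D^0$ thresholds is exactly $E=0$. Corrections
to (b) and (c) are discussed in Sec.~\ref{neglect}.

Isospin allows two production vertices. In the first, $S$, the spectator enters
the hidden-charm system. In the second, $S'$, it enters the kaon, and $u\bar u$
and $d\bar d$ are made equally. We do not assume that $S'$ is small. The
$u\bar u$ and $d\bar d$ components of the state produced with spectator $j$
satisfy
\begin{equation}\label{eom}
\begin{aligned}
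(H-E-\Delta/2)\,\psi_{uj}+U(\psi_{uj}+\psi_{dj})&=\delta_{uj}S+S'_j,\\
(H-E+\Delta/2)\,\psi_{dj}+U(\psi_{uj}+\psi_{dj})&=\delta_{dj}S+S'_j,
\end{aligned}
\end{equation}
with outgoing boundary conditions. Here $S'_u=S'_d=S'$. The decay $B_s\to\phi$
is a purely isoscalar source with its own vertex $S'_s$. The charged state
cannot annihilate and satisfies $(H-E)\psi=S$.

Let $G(E)=(H-E-i0)^{-1}$, and let $L(E)v$ be the amplitude with which a source
$v$ produces the observed final state under the action of $H$ alone. For
$J/\psi V$ this is $\bra fG(E)\ket v$, where $f$ is the decay vertex. For open
charm it is the overlap of $v$ with the $D\bar D^*$ scattering state of $H$.
Then
\begin{equation}\label{Cdef}
C(E)=c+L(E)S .
\end{equation}
The constant $c$ allows for direct OZI-allowed production of $KJ/\psi V$. It
also occurs in the neutral amplitudes in which $V_q$ contains the spectator.

\subsection{Earlier attempts to connect the $X$ with its charged partner}

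The use of an isospin-symmetric interaction with physical thresholds goes back
to Dalitz and Tuan \cite{DT}. The threshold splitting was identified as a
source of the $J/\psi\rho$ decay in Refs.~\cite{Tornqvist,Suzuki,GO}. Voloshin
\cite{Voloshin} and Braaten and Lu \cite{BL} solved the zero-range problem with
two neutral channels. The latter obtained the $B^+$ and $B^0$ line shapes in
terms of two scattering lengths and two production constants. A charmonium
level was added in Refs.~\cite{ABK,TST}.

The most complete treatment is that of Refs.~\cite{Zhang,Ji,Dong}. There the
value of $R_X$ fixes an isovector contact interaction, which produces a virtual
state $W_{c1}$ and a cusp in the charged channel. Ref.~\cite{Ji} includes pion
exchange and fits the neutral spectra with ten parameters. A model with two
compact neutral tetraquarks predicts instead a charged resonance with a small
yield \cite{MPPR,MPR}. Another model mixes a compact isoscalar with a molecular
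isovector \cite{GG}.

Each of these works chooses a form for the interaction, and what it says about
the charged spectrum depends on that choice. The relation (\ref{KL}), like the
isospin triangle for $B\to K\bar D^{(*)}D^{(*)}$ \cite{LS,Zito}, needs no such
choice, but it needs $\Delta=0$. We know of no earlier relation that is free of
both restrictions.

\section{The Solution; A quadratic relation with shifted energies}

\subsection{Subtracting the charged amplitude}\label{main}

Annihilation feeds $u\bar u$ and $d\bar d$ equally. Moving it to the right side
of (\ref{eom}) therefore gives the same effective source in both equations,
\begin{equation}\label{chi}
\chi_j=S'_j-U(\psi_{uj}+\psi_{dj}).
\end{equation}
What remains on the left is the operator of the charged problem at a shifted
energy. Define
\begin{equation}
C_u=C(E+\Delta/2),\qquad C_d=C(E-\Delta/2),
\end{equation}
and likewise $G_{u,d}$ and $L_{u,d}$. Then
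$\psi_{qj}=G_q(\delta_{qj}S+\chi_j)$. By (\ref{Cdef}), the amplitude for the
final flavor $q\bar q$ is
\begin{equation}\label{master}
A_{qj}=\delta_{qj}\,C_q+M_{qj},\qquad M_{qj}=L_q\chi_j .
\end{equation}
No expansion in $\Delta$ or $U$ has been made. The $X$ pole is contained in
$\chi_j$.

We now add a fourth assumption, which will be dropped in Sec.~\ref{general}.
\begin{itemize}
\item[(d)] The flavor singlet pair is created in a single configuration $a$,
a doorway in the sense of Ref.~\cite{FKL}. That is, $U=\ket a\bra b$ and
$S'_j\propto a$. The vectors $a$ and $b$ are arbitrary and may depend on $E$.
\end{itemize}
This places no restriction on $H$, $S$ or $f$. It holds in the contact theory
\cite{Voloshin,BL,Dong}, where $a$ is a point vertex. It holds for a pair of
tetraquarks $X_u$, $X_d$ \cite{MPPR}, which have only one spatial state; there
$\Delta$ is their splitting before mixing. It also holds when the singlet pair
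is created only through a charmonium level of mass $E_c$, with any transition
vertex $a$, since then $U=\ket a\bra a/(E-E_c)$.

By (\ref{chi}) and (d), $\chi_j=x_j\,a$ for some number $x_j$, as for any
perturbation of rank one \cite{SM}. With $\ell_q=L_qa$,
\begin{equation}\label{fact}
A_{qj}-\delta_{qj}\,C_q=\ell_q\,x_j .
\end{equation}
Thus production and decay factorize at every energy once the shifted charged
amplitude is subtracted. Without the subtraction they are guaranteed to
factorize only in the residue of the pole. The matrix $M_{qj}$ with $j=u,d$ has
zero determinant, so
\begin{equation}\label{quad}
(A_{uu}-C_u)(A_{dd}-C_d)=A_{ud}\,A_{du}.
\end{equation}
For $J/\psi V$ we have $A_{uj}=(\omega_j+\rho_j)/\sqrt2$ and
$A_{dj}=(\omega_j-\rho_j)/\sqrt2$. This gives our main result,
\begin{equation}\label{quadV}
\boxed{
\begin{aligned}
&\bigl[\omega_u+\rho_u-\sqrt2\,C(E+\Delta/2)\bigr]\,
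 \bigl[\omega_d-\rho_d-\sqrt2\,C(E-\Delta/2)\bigr]\\
&\hspace{14em}=(\omega_u-\rho_u)(\omega_d+\rho_d),
\end{aligned}}
\end{equation}
where all neutral amplitudes are taken at $E$.

The $B_s$ decay allows us to solve for the charged amplitude. It has no
$C$ term in (\ref{fact}), and so it measures
\begin{equation}\label{r}
r(E)\equiv\frac{\rho_s}{\omega_s}=\frac{\ell_u-\ell_d}{\ell_u+\ell_d}.
\end{equation}
At the pole $|r|=R_X$. For the other two decays (\ref{fact}) gives
\begin{equation}\label{four}
\begin{aligned}
\sqrt2\,\rho_u&=\phantom{-}C_u+(\ell_u-\ell_d)x_u, &\qquad
\sqrt2\,\omega_u&=C_u+(\ell_u+\ell_d)x_u,\\
\sqrt2\,\rho_d&=-C_d+(\ell_u-\ell_d)x_d, &
\sqrt2\,\omega_d&=C_d+(\ell_u+\ell_d)x_d .
\end{aligned}
\end{equation}
The unknown $x_j$ cancels in $\rho_j-r\omega_j$. Wherever $\omega_s\ne0$ and
$r\neq\pm1$ we obtain
\begin{equation}\label{chain}
\boxed{\;
C(E)=\sqrt2\left[\frac{\rho_u-r\,\omega_u}{1-r}\right]_{E-\Delta/2}
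=-\sqrt2\left[\frac{\rho_d-r\,\omega_d}{1+r}\right]_{E+\Delta/2}\;}
\end{equation}
where the subscript is the energy at which the bracket is evaluated.

For $\Delta=0$ we have $r=0$, and (\ref{chain}) reduces to the
Karliner--Lipkin relation (\ref{KL}). The new relations also hold in the
scenario of Ref.~\cite{KL} itself. An isoscalar pole with an electromagnetic
$\rho$ decay, on a flat OZI-allowed background, has the form (\ref{fact}) with
$x_u=x_d$ and $\ell_u\ne\ell_d$. It obeys (\ref{quadV}) and (\ref{chain}),
although it violates (\ref{KL}) on the peak.

\subsection{Is there any other relation?}

Could a simpler relation, perhaps a linear one with other energy shifts, do the
same job? Fix a real $E$ and $\Delta\ne0$. Let $E_1=E+\Delta/2$ and
$E_2=E-\Delta/2$, and let $E_3,\dots,E_n$ be any further distinct real
energies. Suppose that a polynomial $P$ in the four $B^+$ and $B^0$ amplitudes
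$A_{qj}(E)$ and the $n$ values $C(E_k)$ vanishes for every model obeying
(a)--(d).

Take a model with $n$ distinct levels, $H={\rm diag}(m_1,\dots,m_n)$, none
equal to any $E_k$. Take $f=(1,\dots,1)$, $c=0$, $U=\lambda\ket a\bra a$ and
$S'=p\,a$, with all parameters real. Then
\begin{equation}
C(E_k)=\sum_i\frac{S_i}{m_i-E_k},\qquad
\ell_{u,d}=\sum_i\frac{a_i}{m_i-E_{1,2}} .
\end{equation}
The Cauchy matrix $1/(m_i-E_k)$ is invertible, so the $C(E_k)$ and the $\ell_q$
can be varied independently. Inserting $\psi_{qj}$ into (\ref{chi}) gives
\begin{equation}\label{x}
x_j=\frac{p-\lambda\bra aG_j\ket S}{1+\lambda\bra a(G_u+G_d)\ket a},
\qquad j=u,d .
\end{equation}
At $p=\lambda=0$ the Jacobian $\partial(x_u,x_d)/\partial(p,\lambda)$ equals
$\bra a(G_u-G_d)\ket S$, which is nonzero for generic $a$ and $S$. The numbers
$C(E_k),\ell_q,x_j$ therefore fill an open set of real values.

After the substitution (\ref{fact}), $P$ is a polynomial in these numbers which
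vanishes on that open set. Hence it vanishes for all complex values. Every
singular $2\times2$ matrix has the form $\ell_qx_j$, so $P$ vanishes wherever
$\det M$ does. Since the determinant is an irreducible polynomial, $P$ is a
multiple of $\det M$.

{\em Every polynomial relation among these amplitudes that is independent of
the dynamics is thus a multiple of (\ref{quad}).} In particular no linear
relation among them survives, and the shifts $\pm\Delta/2$ cannot be avoided.

\subsection{What if annihilation has no single doorway?}\label{general}

We now drop assumption (d), so that $U$ and $S'$ are arbitrary.
Eq.~(\ref{master}) still holds. Write $L_qv=\int L_q(y)v(y)\,dy$, where $y$
stands for the internal coordinates, and define
\begin{equation}
W(y,z)=L_u(y)L_d(z)-L_d(y)L_u(z).
\end{equation}
The difference between the two sides of (\ref{quad}) is $\det M$. Expanding it
and using the antisymmetry of $W$ gives
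\begin{equation}\label{rem}
\begin{aligned}
\det M&=\iint W(y,z)\,\chi_u(y)\chi_d(z)\,dy\,dz\\
&=\frac12\iint W(y,z)\,\bigl[\chi_u(y)\chi_d(z)-\chi_d(y)\chi_u(z)\bigr]\,dy\,dz .
\end{aligned}
\end{equation}
Both $W$ and the bracket vanish for $\Delta=0$. The remainder is therefore a
product of two isospin-breaking factors, whatever the annihilation mechanism.
Moreover, at a simple nondegenerate pole the residues of $\chi_u$ and $\chi_d$
are proportional. The double pole present on each side of (\ref{quad}) thus
always cancels.

The remainder can be bounded. Suppose that $L_u/L_d=e^{\theta(y)}$ in the
region where $U$ and $S'$ act, and that $|\theta(y)-\theta(z)|\le2\epsilon$
there. The convexity of $|e^t|$ along a line segment gives
$|e^\alpha-e^\beta|\le\frac12|\alpha-\beta|(|e^\alpha|+|e^\beta|)$. Hence
\begin{equation}\label{Wb}
|W(y,z)|\le\epsilon\,\bigl(|L_u(y)L_d(z)|+|L_d(y)L_u(z)|\bigr),
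\end{equation}
and the first line of (\ref{rem}) gives
\begin{equation}\label{bound}
|\det M|\le\epsilon\,\bigl(\hat M_{uu}\hat M_{dd}+\hat M_{ud}\hat M_{du}\bigr).
\end{equation}
Here $\hat M_{qj}$ is the integral for $M_{qj}$ with its integrand replaced by
the modulus. If these integrals have no cancellations, $\hat M_{qj}=|M_{qj}|$.
The two sides of (\ref{quad}) then differ by at most $\epsilon$ times the sum
of their moduli.

We evaluate $\epsilon$ in two cases. In both, $y$ is the separation of an
$S$-wave $D\bar D^*$ pair of reduced mass $\mu=967$ MeV, and $U$ and $S'$ are
confined to $y<R$. Their shape and strength are arbitrary.

{\em Open charm.} Let $H$ contain any real local potential $V$. Then $L_q(y)$
is a constant times the regular radial solution $\varphi_q$, which satisfies
$\varphi_{u,d}''=2\mu(V-E\mp\Delta/2)\varphi_{u,d}$ with $\varphi_q(0)=0$ and
$\varphi_q'(0)=1$. Integrating the derivative of the Wronskian gives
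\begin{equation}
\frac{d}{dy}\ln\frac{\varphi_d}{\varphi_u}
=\frac{2\mu\Delta}{\varphi_u(y)\varphi_d(y)}\int_0^y\varphi_u\varphi_d\,dz .
\end{equation}
Assume that $\varphi_u$ is nondecreasing for $y<R$. By Sturm comparison this is
so whenever the local momentum is below $\pi/2R$, which is 620 MeV for $R=0.5$
fm. Then $\varphi_d/\varphi_u$ and $\varphi_u\varphi_d$ both increase, and the
right side lies between $0$ and $2\mu\Delta y$. Thus $\theta$ varies by at most
$\mu\Delta R^2$, and (\ref{bound}) holds with
\begin{equation}\label{eps}
\epsilon=\tfrac12\,\mu\Delta R^2\simeq0.10\,(R/{\rm fm})^2 .
\end{equation}
This is $2.6\%$ for $R=0.5$ fm, right down to the $D^+D^{*-}$ threshold.

{\em Hidden charm.} Let the isovector force have zero range and inverse
scattering length $\gamma_1$, and let the $J/\psi V$ vertex be pointlike. Then
\begin{equation}\label{zr}
L_q(y)\propto\frac{e^{-\kappa_qy}}{\kappa_q-\gamma_1},\qquad
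\kappa_{u,d}=\sqrt{-2\mu(E\pm\Delta/2)-i0}.
\end{equation}
The two momenta lie in the same quadrant, so
$|\kappa_d-\kappa_u|^2\le|\kappa_d^2-\kappa_u^2|=2\mu\Delta$. For any sources
and all real $E$, (\ref{bound}) therefore holds with
$\epsilon=R\sqrt{\mu\Delta/2}$.

This improves if $S$ is also pointlike and $S'=0$. Then $G_jS\propto L_j(y)$,
and (\ref{chi}) gives $\chi_j=-TG_jS$, where $T=[1+U(G_u+G_d)]^{-1}U$ does not
depend on $j$. Absorbing a constant in $T$,
\begin{equation}
\begin{aligned}
M_{qj}&=-\iint L_q(y)\,T(y,y')\,L_j(y')\,dy\,dy',\\
\det M&=\frac12\int W(y,z)\,T(y,y')\,T(z,z')\,W(y',z')\,dy\,dz\,dy'dz' .
\end{aligned}
\end{equation}
Now (\ref{Wb}) applies twice. With $\hat M$ formed from the double integral,
(\ref{bound}) holds with $\epsilon$ replaced by its square, which is again the
value (\ref{eps}).

\subsection{Experimental tests}

The size of the effect can be seen in the contact theory. Up to normalization
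it has $\ell_q=C_q=1/(\kappa_q-\gamma_1)$, and (\ref{x}) becomes
$x_j=(p-\lambda\ell_j)/[1+\lambda(\ell_u+\ell_d)]$. Eq.~(\ref{r}) gives
\begin{equation}
r=\frac{\kappa_d-\kappa_u}{\kappa_d+\kappa_u-2\gamma_1},
\end{equation}
which at the pole is Eq.~(12) of Ref.~\cite{Dong}. The values $\gamma_1=-139$
MeV, $\lambda=-98.6$ MeV and $p=0.26$ give a binding energy of $0.16$ MeV and
$R_X=0.26$, as in Ref.~\cite{Ji}, and a $B^0/B^+$ ratio of $0.50$ at the pole.

At the $D^0\bar D^{*0}$ threshold this example has $r=0.312$ and, in units of
GeV$^{-1}$,
\begin{equation}
\sqrt2\,(\rho_u,\ \omega_u,\ \rho_d,\ \omega_d)
=(-33.7,\ -123.7,\ -30.4,\ -81.6).
\end{equation}
The three quantities equated by (\ref{KL}) are $4.4$, $-33.7$ and $30.4$, so
that relation is wrong by a factor of 50 to 60 in rate. From the same neutral
amplitudes (\ref{chain}) gives $7.2$ and $3.8$. These are the charged
amplitudes at $E=0$ and $E=-\Delta$.

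The new relations provide three tests, none of which needs the parameters of
such a model.
\begin{itemize}
\item[1.] {\em A comparison of $B^+$ and $B^0$ with no charged $\rho$.}
By (\ref{chain}), the spectrum $2|\rho_u-r\omega_u|^2/|1-r|^2$, moved up by
$8.23$ MeV, must coincide with $2|\rho_d-r\omega_d|^2/|1+r|^2$. Their common
shape is the charged spectrum $|C|^2$. It has a cusp if the partner is the
$W_{c1}$ and a peak if it is a narrow tetraquark, and it is featureless if the
partner is broad. The only phase needed is that of $\rho_j/\omega_j$ within
each decay, which enters $\rho$--$\omega$ interference in $\pi^+\pi^-$. This
interference has been seen in $B^+$ decay \cite{LHCb}, and $B_s\to\phi X$ has
been observed \cite{CMS}. The $B_s$ normalization cancels.

\item[2.] {\em A test with intensities alone.}
By (\ref{quad}), $Mv=0$ for some unit vector $v$, so that
$|Av|\le\max(|C_u|,|C_d|)$. Hadamard's inequality gives
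$|\det A|^2\le|Av|^2\sum_{qj}|A_{qj}|^2$, and
$\det A=\rho_u\omega_d-\rho_d\omega_u$. Hence
\begin{equation}
\max_\pm|C(E\pm\Delta/2)|^2\ \ge\
\frac{\bigl(|\rho_u\omega_d|-|\rho_d\omega_u|\bigr)^2}
{|\rho_u|^2+|\omega_u|^2+|\rho_d|^2+|\omega_d|^2}.
\end{equation}
Any difference between the $\rho/\omega$ ratios in $B^+$ and $B^0$ decay at one
mass requires a charged signal $4.1$ MeV above or below that mass.

\item[3.] {\em Open charm.}
Above the $D^+D^{*-}$ threshold the flavor amplitudes are observed directly.
The final flavor $q=u$ is $D^0\bar D^{*0}$ and $q=d$ is $D^+D^{*-}$, each in
the $1^{++}$ $S$ wave. The amplitude $C$ refers to the isospin partner of this
wave in $B^+\to K^0(D\bar D^*)^+$. The shifts mean that $C_q$ is taken at the
same relative momentum as the pair of flavor $q$. Taking moduli in (\ref{quad})
gives
\begin{equation}
\prod_{q=u,d}\bigl||A_{qq}|-|C_q|\bigr|\ \le\ |A_{ud}A_{du}|\ \le\
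\prod_{q=u,d}\bigl(|A_{qq}|+|C_q|\bigr).
\end{equation}
For $\Delta=0$ this is the isospin triangle inequality \cite{LS,Zito}, which is
thereby extended to the threshold region.
\end{itemize}
These statements hold at fixed energy. They must be imposed on the amplitudes
before folding with the mass resolution, and do not apply to yields integrated
over the peak. We know of no published data with the required information, and
have made no comparison with data.

\subsection{How large are the neglected effects?}\label{neglect}

The numbers in this subsection are estimates, made with the contact parameters
above. They are not bounds.

An OZI correction to the decay vertex may multiply every $\omega_j$ by a common
factor $\xi$. A direct electromagnetic transition may add a common multiple
$\zeta\omega_j$ to $\rho_j$. Then $r$ becomes $(r+\zeta)/\xi$, and the
numerators in (\ref{chain}) are exactly unchanged. Only the factors $1\mp r$
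are affected. For the benchmarks $|\xi-1|\sim0.1$ and $\zeta\sim0.01$ of
Ref.~\cite{Dong}, the change in $C$ is about $5\%$ at the $X$.

The flavor dependence of $H$ is not exactly a uniform shift. The derivation of
(\ref{fact}) is unaffected, except that $C_q$ is replaced by some $C_q+\eta_q$.
Then
\begin{equation}
\det M=\eta_uM_{dd}+\eta_dM_{uu}-\eta_u\eta_d .
\end{equation}
A perturbation odd under $u\leftrightarrow d$ has $\eta_d=-\eta_u$ to first
order, and so affects (\ref{quad}) only in second order. The Coulomb force in
$D^+D^{*-}$ gives $\eta_d/C_d\sim2\alpha\mu/|\kappa_d-\gamma_1|$, or $5$ to
$10\%$ up to a logarithm. It does not enter the first equality in
(\ref{chain}), which holds for any Hamiltonian in the $d\bar d$ channel.

The two charged thresholds lie $0.7$ MeV on either side of $E=0$, and we have
treated them as one. Their splitting changes the charged cusp by about $20\%$
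in amplitude at its tip. At a distance of 4 MeV the change is below $1\%$, once
the two charged modes are averaged.

Finally, the pion exchanged between $D$ and $\bar D^*$ can be nearly on shell.
Its isospin-symmetric part is contained in $H$ and $U$ and is covered by the
identity (\ref{rem}). It is not covered by the range bounds, and its mass
differences are outside assumptions (a) and (b). We have not evaluated its
effect, which is included numerically in Refs.~\cite{Zhang,Ji}.

\section{Conclusion}

The linear isospin relation between charged and neutral $B\to KJ/\psi\rho$
amplitudes fails at the $X(3872)$, but it can be replaced without choosing an
isovector interaction. Under assumptions (a)--(d), the neutral amplitudes
factorize at every energy after the charged amplitude at $E\pm\Delta/2$ is
subtracted. This gives the quadratic relation (\ref{quadV}), which is unique,
and the explicit formula (\ref{chain}). Both hold to all orders in the
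threshold splitting, for molecules and tetraquarks alike. Without a single
doorway the remainder is of second order in isospin breaking and has no double
pole. The spectrum of the missing charged partner can then be sought in the
neutral final states in which the $X$ is already observed.

\end{document}
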